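\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{assump}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tth}{\tilde\theta}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title{Sharp Rates and Stability for Two-Time-Scale Stochastic Optimization with Time-Varying Markovian Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeng, Doan and Romberg analyzed a two-time-scale stochastic gradient method whose samples come from a Markov chain controlled by the decision variable. Using a uniform bound on the stochastic gradients, they obtained the rate $\widetilde O(k^{-2/3})$ for strongly convex and Polyak--\L ojasiewicz (P\L) objectives and $\widetilde O(k^{-2/5})$ for non-convex ones. We remove the boundedness hypotheses and find the sharp rates. For strongly convex and P\L\ objectives the same method has error $O(\tau/k)$, where $\tau$ is the mixing time, outside an event of exponentially small probability. This rate is minimax optimal. The exceptional event cannot be removed: the method diverges with positive probability on a quadratic problem with finitely many sample values. The event is empty in the previously studied bounded case, and a simple reset rule gives $O(\tau/k)$ in expectation in general. For non-convex objectives the sharp rate of the method is $(\tau/k)^{1/(2+q)}$, where $q\in[0,1]$ is the growth exponent of the noise.
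\end{abstract}

\section{Introduction}

In an actor-critic method the gradient of the objective is estimated through a second variable that is learned at the same time. Both variables are trained on one trajectory, whose dynamics change with the policy. Zeng, Doan and Romberg \cite{ZDR} isolated this structure as follows. We wish to minimize $f:\R^d\to\R$. We have two sampling operators $H$ and $G$, and Markov kernels $P_\theta$ on a measurable space $\mathcal X$ with invariant laws $\mu_\theta$. They are linked to $f$ by a map $\omega^\star:\R^d\to\R^r$ such that
\begin{equation}\label{eq:problem}
\E_{X\sim\mu_\theta}\,H(\theta,\omega^\star(\theta),X)=\nabla f(\theta),\qquad
\E_{X\sim\mu_\theta}\,G(\theta,\omega^\star(\theta),X)=0 .
\end{equation}
Neither $\omega^\star$ nor $\mu_\theta$ is available. In each iteration one can only advance the chain by one step under the current $\theta$.

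The results of \cite{ZDR} leave two gaps. First, their rates are slower than those of ordinary stochastic gradient descent (SGD). Second, their proofs use a uniform bound on $H$, which is incompatible with the P\L\ condition on $\R^d$ unless $f$ is constant. Indeed, along the gradient ascent flow of a P\L\ function, $f-\inf f$ grows exponentially, whereas the P\L\ inequality and a bounded gradient make it bounded. One would therefore like to know whether the same algorithm attains the rates of SGD under the remaining assumptions alone.

\subsection{Main Contribution}

Our first contribution is a set of upper bounds, listed in Table~\ref{tab}. They need no bound on $H$, on $\omega^\star$ or on the iterates, and no differentiability of $\omega^\star$. For strongly convex objectives we show that the error is of order $\tau\beta_k$, where $\beta_k$ is the larger step size, over the whole range of polynomial step-size exponents. Step sizes of order $1/k$ then give $O(\tau/k)$ with no logarithmic factor, also under the P\L\ condition. We bound higher moments as well, which yields tail bounds with a factor $\log(1/\delta)$.

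Our second contribution concerns stability. The upper bounds hold up to an exit time $T$. This time is infinite if $H$ is bounded, if the noise is bounded, or if the chain does not depend on $\theta$. In general, with steps of order $1/k$, it is finite only with exponentially small probability. We prove that the unconditional mean-square bound is \emph{false} for the original algorithm (Theorem~\ref{thm:div}), and that it is true once a reset rule is added (Corollary~\ref{cor}).

Our third contribution is a set of matching lower bounds (Theorem~\ref{thm:low}). In the non-convex case these concern the method studied here and not all algorithms. We do not optimize the dependence on the Lipschitz constants or the length of the burn-in period.

\begin{table}[h]
\centering
\caption{Rates after $k$ samples. The new rates hold up to the exit time $T$. The exponent $q$ is defined in \eqref{eq:growth}; $q=1$ is no restriction, and the setting of \cite{ZDR} has $q=0$ and $T=\infty$.}\label{tab}
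\begin{tabular}{lllll}
\toprule
Objective & Metric & Rate in \cite{ZDR} & This paper & Sharp for\\
\midrule
Strongly convex & $\|\theta_k-\theta^\star\|^2$ & $\widetilde O(k^{-2/3})$ & $O(\tau/k)$ & all algorithms\\
P\L & $f(\theta_k)-f^\star$ & $\widetilde O(k^{-2/3})$ & $O(\tau/k)$ & all algorithms\\
Non-convex, $q=0$ & average of $\|\nabla f\|^2$ & $\widetilde O(k^{-2/5})$ & $O((\tau/k)^{1/2})$ & Algorithm~\ref{alg}\\
Non-convex, $q=1$ & average of $\|\nabla f\|^2$ & not covered & $O((\tau/k)^{1/3})$ & Algorithm~\ref{alg}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Works}

\noindent\textbf{Independent samples and martingale noise.}
Shen and Chen \cite{SC} reached the SGD rates when $\omega^\star$ is smooth. Without smoothness, Huang, Wu, Ma and Ling \cite{HWML} obtained $\widetilde O(1/k)$ for strongly monotone problems and $O(k^{-1/2})$ for non-convex ones, and Chandak \cite{Ch} obtained $O(1/k)$ for contractive problems. Our proof starts from the device used in \cite{Ch}, which is to remove an averaged noise sequence from the iterates. Zeng and Doan \cite{ZD} obtained $O(1/k)$, including under the P\L\ condition, for a different algorithm with extra averaging steps. They assume independent samples and bounded variance, and they outline a Markovian extension that loses a logarithm.

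\medskip\noindent\textbf{Markovian samples.}
For general nonlinear problems, the mean-square bounds of Chandak, Haque and Bambos \cite{CHB} and of Lamouri, Baudry and Gast \cite{LBG} are of order $\beta+\alpha^2/\beta^2$ in our notation. This gives $k^{-2/3}$ at best. The second paper allows controlled chains but assumes that the iterates stay in a compact set. Singh, Borkar and Moulines \cite{SBM} prove an almost-sure squared error $O(\log^2k/k)$ for a projected scheme with a finite controlled chain, a bounded fast iterate and a contractive reduced map. Nearly optimal rates are also known for particular actor-critic methods \cite{CZ,HC}. For SGD with a single variable under the P\L\ condition, see \cite{Kar,SCA}; the latter obtains linear dependence on the mixing time, up to logarithms, for an exogenous chain.

\medskip\noindent\textbf{Stability.}
The Poisson-equation decomposition that we use is classical \cite{BMP}, as is stabilization by resetting on expanding sets \cite{AMP}. Borkar et al.\ \cite{BCDKM} prove moment bounds for single-variable schemes under a Lipschitz condition on $P_\theta$ that tightens as $\|\theta\|$ grows. Theorem~\ref{thm:div} shows that the ordinary Lipschitz condition is not enough.

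\medskip\noindent\textbf{Lower bounds.}
That a non-smooth coupling passes the fast error to the slow variable was observed by Han, Li and Zhang \cite{HLZ} and proved in \cite{SA,LBG}. Theorem~\ref{thm:low}(b) uses this idea and adds the factor $\tau$. Part (a) is the standard two-point argument for a sticky chain (compare \cite{SCA}). Part (c) uses a long shallow slope, as in Drori and Shamir \cite{DS}. The exponent $1/3$ for linearly growing noise appears, for another oracle class, in Fazla et al.\ \cite{FKUH}.

\section{Two-Time-Scale Stochastic Gradient Descent}

Write $w=(\theta,\omega)$. Without its optional step, Algorithm~\ref{alg} is the method of \cite{ZDR}. The optional step is used only in Corollary~\ref{cor}(iii), and its radii $R_k$ are defined in \eqref{eq:T}.

\begin{algorithm}[h]
\caption{Two-Time-Scale SGD}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} deterministic $w_0=(\theta_0,\omega_0)$, any initial sample $X_0$, step sizes $\alpha_k,\beta_k>0$
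\FOR{$k=0,1,2,\dots$}
\STATE $\theta_{k+1}=\theta_k-\alpha_kH(\theta_k,\omega_k,X_k)$
\STATE $\omega_{k+1}=\omega_k-\beta_kG(\theta_{k+1},\omega_k,X_k)$
\STATE (Optional reset) If $\|w_{k+1}-w_0\|>R_{k+1}$, set $w_{k+1}=w_0$
\STATE Draw $X_{k+1}\sim P_{\theta_{k+1}}(X_k,\cdot)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Motivating Applications}

\noindent\textbf{Actor-critic methods.}
Here $\theta$ is the policy parameter and $\omega$ is a linear critic. The operator $G$ is the temporal-difference update, and $-H$ is the temporal-difference error times the score of the policy \cite[Section 3.1]{ZDR}. Suppose that rewards and features are bounded, that the score is bounded and Lipschitz, and that the critic class is exact. Let the actor read the critic after projection onto a ball containing the range of $\omega^\star$. Then $H$ is bounded and Lipschitz, and the critic itself needs no projection. Under the assumptions below, Theorem~\ref{thm:nc} gives the rate $O(\sqrt{\tau/k})$ in expectation.

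\medskip\noindent\textbf{Gradient temporal-difference learning.}
Here $H$, $G$ and $\omega^\star$ are affine and $f$ is a strongly convex quadratic. So $H$ and $\omega^\star$ are unbounded, and the chain does not depend on $\theta$. Corollary~\ref{cor} applies with $T=\infty$. It recovers the $1/k$ rate of the linear theory \cite{KMNTW} without using linearity.

We make no claim about the linear-quadratic and entropy-regularized examples of \cite{ZDR}, in which the assumptions hold only on part of the parameter space.

\section{Technical Assumptions}\label{sec:ass}

All maps are jointly measurable, and $\|\cdot\|$ is the Euclidean norm. Put
\[
F=(H,G),\qquad \bar F(w)=(\bar H(w),\bar G(w))=\int F(w,x)\,\mu_\theta(dx),\qquad s(w)=\sup_x\|F(w,x)\|.
\]
For a bounded function $g$ on $\mathcal X$, let $|g|=\sup_x\|g(x)\|$ and $\osc g=\sup_{x,x'}\|g(x)-g(x')\|$. The following five assumptions are always in force, with constants $L\ge1\ge\lambda>0$ and $\tau\ge1$.

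\begin{assump}\label{a1}
$F(\cdot,x)$ is $L$-Lipschitz for every $x$, and $s(w_0)\le L$.
\end{assump}
\begin{assump}\label{a2}
$\nabla f$ and $\omega^\star$ are $L$-Lipschitz, and $f(\theta_0)-f^\star\le L$, where $f^\star=\inf f$.
\end{assump}
\begin{assump}\label{a3}
$\langle\bar G(\theta,\omega),\omega-\omega^\star(\theta)\rangle\ge\lambda\|\omega-\omega^\star(\theta)\|^2$ for all $\theta,\omega$.
\end{assump}
\begin{assump}\label{a4}
$\sum_{t\ge0}\sup_x\dtv(P_\theta^t(x,\cdot),\mu_\theta)\le\tau$ for all $\theta$.
\end{assump}
\begin{assump}\label{a5}
$\dtv(P_\theta(x,\cdot),P_{\theta'}(x,\cdot))\le L_P\|\theta-\theta'\|$ for all $x,\theta,\theta'$, where $0\le L_P\le L$.
\end{assump}

These follow from the standing assumptions of \cite{ZDR}, with the sign in Assumption~\ref{a3} chosen to match the update of $\omega$. A mixing bound $m\rho^t$ allows $\tau=\max\{1,m/(1-\rho)\}$, and a uniform mixing time $t_{\rm mix}$ allows $\tau=2t_{\rm mix}$. Assumptions~\ref{a1} and~\ref{a3} give $\|\omega_0-\omega^\star(\theta_0)\|\le L/\lambda$.

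We say that the problem has \emph{growth exponent} $q\in[0,1]$ if
\begin{equation}\label{eq:growth}
s(\theta,\omega^\star(\theta))\le L\big(1+\|\theta-\theta_0\|^q+\|\nabla f(\theta)\|\big)\qquad\text{for all }\theta .
\end{equation}
By the Lipschitz conditions, \eqref{eq:growth} always holds with $q=1$ once $L$ is enlarged by an amount depending only on $L$ and $\lambda$. If $f$ is $\lambda$-strongly convex, it holds in the same way with $q=0$, because $\lambda\|\theta-\theta_0\|\le\|\nabla f(\theta)-\nabla f(\theta_0)\|$. We assume that $L$ has been enlarged accordingly.

\section{Finite-Time Complexity of Two-Time-Scale SGD}

The letter $c$ denotes a fixed small constant and $C$ a large one. Both depend only on $L$ and $\lambda$, and not on $\tau$ or the dimensions. In all upper bounds we assume that $\alpha_k$, $\beta_k$ and $\alpha_k/\beta_k$ are nonincreasing and that
\begin{equation}\label{eq:S}
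\alpha_0\le c\beta_0,\qquad \tau^3\beta_0\le c,\qquad \alpha_k\le(1+c\alpha_k)\alpha_{k+1}.
\end{equation}
It follows that $\beta_k\le(1+c\alpha_k)\beta_{k+1}$. The last condition in \eqref{eq:S} holds for
\[
\alpha_k=\alpha_0(1+k/K_0)^{-a},\qquad \beta_k=\beta_0(1+k/K_0)^{-b},\qquad 0\le b\le a\le1,
\]
whenever $\alpha_0K_0\ge1/c$. We write $\|Y\|_p=(\E\|Y\|^p)^{1/p}$ and
\[
A_k=\sum_{j<k}\alpha_j,\qquad \zeta_k=\omega_k-\omega^\star(\theta_k),\qquad \Ec_k=f(\theta_k)-f^\star+\|\zeta_k\|^2 .
\]
The exit time is defined by
\begin{equation}\label{eq:T}
\begin{gathered}
\kappa(w)=L_P\min\{|H(w,\cdot)|,\ \osc F(w,\cdot)\},\qquad R_k=(\tau^3\beta_k)^{-1/2}\ge1,\\
T=\inf\{k:\kappa(w_k)>2L^2R_k\}.
\end{gathered}
\end{equation}
Since $\kappa\le Ls$, we have $T\ge1$. Moreover $T=\infty$ in each of three cases: $L_P=0$; $\|H\|\le L$ everywhere; or $\osc F(w,\cdot)\le L$ for all $w$.

\subsection{Strong Convexity}

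\begin{thm}[Strongly convex]\label{thm:sc}
Let $f$ be $\lambda$-strongly convex, so that $\|\theta_k-\theta^\star\|^2\le2\Ec_k/\lambda$ for its minimizer $\theta^\star$. For $2\le p\le c/(\tau\beta_0)$ and all $k\ge0$,
\begin{equation}\label{eq:main}
\big\|\Ec_k\1_{\{k\le T\}}\big\|_{p/2}\le C\big(e^{-\lambda A_k/8}+p\tau\beta_k\big),\qquad
\Pp(T=k)\le(C\tau^3\beta_k)^{p/2}.
\end{equation}
\end{thm}

The case $p=2$ is a bound in expectation. The term $\alpha_k^2/\beta_k^2$ of earlier analyses is absent, so the two step sizes may have the same order.

\subsection{Non-Convexity under the P\L\ Condition}

\begin{thm}[P\L\ condition]\label{thm:pl}
Suppose that $\|\nabla f\|^2\ge2\lambda(f-f^\star)$ on $\R^d$.
\begin{enumerate}
\item[(a)] If $q=0$, then \eqref{eq:main} holds for $2\le p\le c/(\tau\beta_0)$.
\item[(b)] With no growth hypothesis, let $\Sigma=\sqrt{\beta_0}+\sum_k\alpha_k\sqrt{\beta_k}$. For $2\le p\le c/(\tau\Sigma^2)$, the bounds \eqref{eq:main} hold, and $\|(w_k-w_0)\1_{\{k\le T\}}\|_p\le C$ for all $k$.
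\end{enumerate}
\end{thm}

\begin{cor}[Optimal rate]\label{cor}
Let $f$ be strongly convex or satisfy the P\L\ condition, with constant $\lambda$. Fix $\bar\alpha\ge1/c$ and $\bar\beta\ge\bar\alpha/c$. There are $c',C'>0$, depending only on $L,\lambda,\bar\alpha,\bar\beta$, such that the following holds for $K_0\ge C'\tau^3$ and
\[
\alpha_k=\frac{\bar\alpha}{k+K_0},\qquad \beta_k=\frac{\bar\beta}{k+K_0},\qquad
\Delta_k(t)=C'\Big(\frac{K_0^2}{(k+K_0)^2}+\frac{\tau t}{k+K_0}\Big).
\]
\begin{enumerate}
\item[(i)] Without resets, $\Pp(T<\infty)\le e^{-c'K_0/\tau}$ and $\E[\Ec_k\1_{\{T=\infty\}}]\le\Delta_k(1)$ for all $k$.
\item[(ii)] Without resets, $\Pp\big(\Ec_k>\Delta_k(\log(2/\delta))\big)\le\delta$ for all $k$ and all $\delta\in[2e^{-c'K_0/\tau},1/2]$.
\item[(iii)] With resets, $\E\,\Ec_k\le\Delta_k(1)$ for all $k$.
\end{enumerate}
\end{cor}

\subsection{Non-Convexity}

\begin{thm}[Non-convex]\label{thm:nc}
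Let the growth exponent be $q$. Fix $K$ with $A:=A_K\ge1$, and put $B=\sum_{k<K}\alpha_k\beta_k$. Let $p\ge2$ satisfy $p\tau A^q(\beta_0+B)\le c$. Then
\[
\Big\|\frac{\1_{\{K\le T\}}}{A}\sum_{k<K}\alpha_k\big(\|\nabla f(\theta_k)\|^2+\|\zeta_k\|^2\big)\Big\|_{p/2}\le\frac{C(1+p\tau B)}{A},
\]
and $\Pp(T=k)\le(C\tau^3\beta_kA^q)^{p/2}$ for $k\le K$. If $q=0$ and $\|\nabla f\|\le L$ everywhere, it is enough to assume $p\tau\beta_0\le c$.
\end{thm}

Take $A=(c^2K/(2p\tau))^{1/(2+q)}$ and the constant steps $\alpha_k=A/K$, $\beta_k=\alpha_k/c$. All conditions hold once $A\ge\tau^2$. The bound is then
\[
O\big((p\tau/K)^{1/(2+q)}\big),\qquad\text{with}\qquad \Pp(T<K)\le K(C\tau^2/A)^{p/2}.
\]
This probability tends to zero for $p=8$. The hypotheses used in \cite{ZDR} are that $H$ and $\omega^\star$ are bounded and that $G$ varies boundedly in $\theta$. They give $q=0$ and $T=\infty$, so $p=2$ yields $O(\sqrt{\tau/K})$ in expectation.

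\subsection{Sharpness}

\begin{thm}[Divergence]\label{thm:div}
There is a problem satisfying Assumptions~\ref{a1}--\ref{a5}, with $\mathcal X$ finite, $f(\theta)=\|\theta\|^2/2$ on $\R^2$, $H$ linear in $\theta$, $G=\omega$ and $\tau=2$, that has the following property. Suppose that $\alpha_k\le1$ and $\alpha_k\le(1+\alpha_k)\alpha_{k+1}$ for all large $k$. Start Algorithm~\ref{alg}, without resets, from $\theta_0=(u_0,0)$ with any $u_0>0$, $\omega_0=0$ and $X_0\sim\mu_{\theta_0}$. Then $\Pp(\|\theta_k\|\to\infty)>0$. In particular $\E\|\theta_k-\theta^\star\|^2\to\infty$.
\end{thm}

This covers every sequence satisfying \eqref{eq:S}, and also $\alpha_k=\alpha_0/(k+1)$ with $\alpha_0\ge1$. The strongly convex theorem of \cite{ZDR} is stated without the bound on $H$ that their analysis uses. Theorem~\ref{thm:div} shows that it does not hold in that generality.

\begin{thm}[Lower bounds]\label{thm:low}
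Let $\tau\ge1$. The problems below satisfy Assumptions~\ref{a1}--\ref{a5} with $L=6$, $\lambda=1$ and $L_P=0$, so that $T=\infty$.
\begin{enumerate}
\item[(a)] For $k\ge\tau$ there are two strongly convex problems with the same $H$ and $G$ such that every estimator $\hat\theta$ based on $X_0,\dots,X_k$ has $\E\|\hat\theta-\theta^\star\|^2\ge\tau/(24k)$ on one of them.
\item[(b)] There is a strongly convex problem on which $\E\|\theta_k-\theta^\star\|^2\ge\tau\beta_k/16$ for all $k$, whenever $\beta_k$ is nonincreasing, $\tau\beta_0\le1$ and $\alpha_k\le\beta_k/4$.
\item[(c)] For $q\in[0,1]$ and $K\ge\tau$ there is a problem with growth exponent $q$ on which
\[
\min_{k\le K}\E\|\nabla f(\theta_k)\|^2\ge\frac1{4D}\Big(\frac\tau K\Big)^{1/(2+q)}
\]
whenever $\alpha_k$ is nonincreasing, $\tau\alpha_0\le1$ and $A_K\le DK\alpha_K$.
\end{enumerate}
\end{thm}

Part (b) shows that the term $\tau\beta_k$ in \eqref{eq:main} is sharp for every admissible pair of step sizes. In particular the exponent $2/3$ cannot be improved for the step-size exponents of \cite{ZDR}. Part (c) covers constant steps with $D=1$, and polynomial steps with $a<1$, $K_0\ge1$ and $D=2/(1-a)$.

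\section{Analysis Decomposition and Proof of Main Theorems}

We filter the sampling noise out of both iterates. The corrected iterates satisfy pathwise inequalities in which the filtered noise is the only input (Sections~\ref{sec:dec}--\ref{sec:lyap}). We then bound that input in terms of the size of the oracle (Section~\ref{sec:noise}) and close the loop (Section~\ref{sec:proof}). In the proofs, $C$ may change from line to line. It does not depend on $c$ as long as $c$ is small, and $c$ is fixed last.

Let $s_k=s(w_k)$ and $\Fc_k=\sigma(X_0,\dots,X_k)$, so that $w_{k+1}$ is $\Fc_k$-measurable. Put
\[
e_k=(e_k^H,e_k^G)=F(w_k,X_k)-\bar F(w_k),\qquad g_k=G(\theta_{k+1},\omega_k,X_k)-G(w_k,X_k).
\]
Starting from $u_0=0$ and $v_0=0$, define
\[
u_{k+1}=(1-\alpha_k)u_k+\alpha_ke_k^H,\qquad v_{k+1}=(1-\beta_k)v_k+\beta_k(e_k^G+g_k),\qquad \eta_k=\|u_k\|+\|v_k\|.
\]
The corrected iterates $\tth_k=\theta_k+u_k$ and $\tilde\omega_k=\omega_k+v_k$ satisfy
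\begin{equation}\label{eq:shadow}
\tth_{k+1}=\tth_k-\alpha_kd_k,\quad d_k:=\bar H(w_k)+u_k,\qquad \tilde\omega_{k+1}=\tilde\omega_k-\beta_k(\bar G(w_k)+v_k).
\end{equation}
Let $z_k=\tilde\omega_k-\omega^\star(\tth_k)$. By \eqref{eq:problem} and Assumption~\ref{a1}, both $\|\bar H(w_k)-\nabla f(\theta_k)\|$ and $\|\bar G(w_k)\|$ are at most $L\|\zeta_k\|$. With Assumption~\ref{a2} this gives
\begin{equation}\label{eq:close}
\|z_k-\zeta_k\|\le L\eta_k,\qquad \|d_k-\nabla f(\tth_k)\|\le L\|z_k\|+3L^2\eta_k .
\end{equation}
We never use Lipschitz continuity of $\bar F$ in $\theta$, which can fail under our assumptions.

\subsection{Decision Variable Convergence}\label{sec:dec}

\begin{prop}\label{p:dec}
$f(\tth_{k+1})\le f(\tth_k)-\frac{\alpha_k}2\|\nabla f(\tth_k)\|^2+L^2\alpha_k\|z_k\|^2+9L^4\alpha_k\eta_k^2$.
\end{prop}
\begin{proof}
Since $L\alpha_k\le1$, smoothness gives
\[
f(\tth_{k+1})\le f(\tth_k)-\tfrac{\alpha_k}2\|\nabla f(\tth_k)\|^2+\tfrac{\alpha_k}2\|d_k-\nabla f(\tth_k)\|^2 .
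\]
Now apply \eqref{eq:close}.
\end{proof}

\subsection{Auxiliary Variable Convergence}

\begin{prop}\label{p:aux}
$\|z_{k+1}\|\le(1-\lambda\beta_k/4)\|z_k\|+L\alpha_k\|\nabla f(\tth_k)\|+C\beta_k\eta_k$.
\end{prop}
\begin{proof}
Let $\beta_*=\lambda/L^2$. Assumption~\ref{a3} gives $\|\zeta_k-\beta_*\bar G(w_k)\|^2\le(1-\lambda\beta_*)\|\zeta_k\|^2$. By \eqref{eq:close},
\[
\|z_k-\beta_*\bar G(w_k)\|\le(1-\lambda\beta_*/2)\|z_k\|+2L\eta_k .
\]
Since $\beta_k\le\beta_*$, a convex combination with $z_k$ yields
\[
\|z_k-\beta_k\bar G(w_k)\|\le(1-\lambda\beta_k/2)\|z_k\|+C\beta_k\eta_k .
\]
By \eqref{eq:shadow}, $\|z_{k+1}\|\le\|z_k-\beta_k\bar G(w_k)\|+\beta_k\eta_k+L\alpha_k\|d_k\|$. Bound $d_k$ by \eqref{eq:close} and use $L^2\alpha_k\le\lambda\beta_k/4$.
\end{proof}

\subsection{Two-Time-Scale Lemma}\label{sec:lyap}

Let $W_k=8L^2\alpha_k/(\lambda\beta_k)$, which is nonincreasing and at most $1/2$. Define
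\[
V_k=f(\tth_k)-f^\star+W_k\|z_k\|^2 .
\]
Then $V_0\le C$, and smoothness gives $\|\nabla f(\tth_k)\|^2\le2LV_k$.

\begin{lem}\label{l:lyap}
$V_{k+1}\le V_k-\frac{\alpha_k}4\big(\|\nabla f(\tth_k)\|^2+\|z_k\|^2\big)+C\alpha_k\eta_k^2$.
\end{lem}
\begin{proof}
Square Proposition~\ref{p:aux}, using $((1-\epsilon)y+y')^2\le(1-\epsilon)y^2+y'^2/\epsilon$ with $\epsilon=\lambda\beta_k/4$:
\[
\|z_{k+1}\|^2\le(1-\lambda\beta_k/4)\|z_k\|^2+W_k\alpha_k\|\nabla f(\tth_k)\|^2+C\beta_k\eta_k^2 .
\]
Multiply by $W_k\ge W_{k+1}$ and add Proposition~\ref{p:dec}. The coefficient of $\alpha_k\|\nabla f(\tth_k)\|^2$ is $W_k^2-\frac12\le-\frac14$. The coefficient of $\alpha_k\|z_k\|^2$ is $L^2-2L^2\le-1$.
\end{proof}

We solve scalar recursions with the following fact.

\begin{lem}\label{l:comp}
Let $\epsilon_k\in(0,1]$ and $0\le b_k\le(1+\epsilon_k/2)b_{k+1}$. If $y_0\le2b_0$ and $y_{k+1}\le(1-\epsilon_k)y_k+\epsilon_kb_k$, then $y_k\le2b_k$ for all $k$.
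\end{lem}
\begin{proof}
By induction, $y_{k+1}\le2(1-\epsilon_k/2)b_k\le2b_{k+1}$.
\end{proof}

\subsection{The Filtered Markovian Noise}\label{sec:noise}

For a bounded vector-valued $g$, let $Z_\theta g=\sum_{t\ge0}(P_\theta^tg-\mu_\theta g)$. Assumption~\ref{a4} gives $|Z_\theta g|\le\tau\osc g$. We also have $\mu_\theta Z_\theta g=0$ and
\[
(I-P_\theta)Z_\theta g=Z_\theta(I-P_\theta)g=g-\mu_\theta g .
\]

\begin{lem}\label{l:poisson}
$|Z_\theta g-Z_{\theta'}g|\le8\tau^2L_P\|\theta-\theta'\|\osc g$.
\end{lem}
\begin{proof}
Put $\delta=L_P\|\theta-\theta'\|$, $h=Z_{\theta'}g$ and $\psi=(P_\theta-P_{\theta'})h$. Then $|\psi|\le2\tau\delta\osc g$ and
\[
(I-P_\theta)h=g-\mu_{\theta'}g-\psi .
\]
Applying $\mu_\theta$ shows that $\|(\mu_\theta-\mu_{\theta'})g\|\le2\tau\delta\osc g$. This holds for every bounded $g$. Using it for $h$ gives $\|\mu_\theta h\|\le4\tau^2\delta\osc g$. Applying $Z_\theta$ to the display instead gives $Z_\theta g-h=Z_\theta\psi-\mu_\theta h$, and $|Z_\theta\psi|\le4\tau^2\delta\osc g$.
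\end{proof}

We use Rio's inequality \cite[Theorem 2.1]{Rio}: for $p\ge2$ and real martingale differences $N_i\in L^p$,
\begin{equation}\label{eq:rio}
\Big\|\sum_iN_i\Big\|_p^2\le(p-1)\sum_i\|N_i\|_p^2 .
\end{equation}
It extends to Euclidean vectors with the same constant. To see this, apply it to the inner products of the $N_i$ with an independent standard Gaussian vector.

Fix $p\ge2$ and write
\[
[Y_k]=\|Y_k\1_{\{k\le T\}}\|_p,\qquad M_k=\max_{j\le k}\,[s_j].
\]
The updates give $\|g_j\|\le L\alpha_js_j$ and $\|w_{j+1}-w_j\|\le3\beta_js_j$. Therefore
\begin{equation}\label{eq:slow}
s_{j+1}\le(1+3L\beta_j)s_j .
\end{equation}
In particular $M_k$ is finite.

\begin{prop}\label{p:noise}
$[\eta_k]\le C\sqrt{p\tau\beta_k}\,M_k$ for all $k$.
\end{prop}
\begin{proof}
\emph{Decomposition.} Let $F_j=F(w_j,\cdot)$, $\hat F_j=Z_{\theta_j}F_j$ and $h_j=\hat F_j(X_j)$. Then $\|h_j\|\le2\tau s_j$. The Poisson equation gives
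\begin{equation}\label{eq:decomp}
e_j=m_{j+1}+(h_j-h_{j+1})+r_j,
\end{equation}
where
\[
m_{j+1}=h_{j+1}-P_{\theta_{j+1}}\hat F_{j+1}(X_j),\qquad r_j=P_{\theta_{j+1}}\hat F_{j+1}(X_j)-P_{\theta_j}\hat F_j(X_j).
\]
We have $\E[m_{j+1}\mid\Fc_j]=0$. By Lemma~\ref{l:poisson} and Assumptions~\ref{a1} and~\ref{a5},
\[
\|r_j\|\le2\tau L\|w_{j+1}-w_j\|+10\tau^2L_P\|\theta_{j+1}-\theta_j\|\osc F_j
\le\big(6L\tau\beta_j+20\tau^2\alpha_j\kappa(w_j)\big)s_j .
\]
Hence, by the definition of $T$,
\begin{equation}\label{eq:rem}
\|r_j\|+\|g_j\|\le C\sqrt{\tau\beta_j}\,s_j\le Cs_j\qquad\text{on }\{j<T\}.
\end{equation}

\emph{Weights.} Fix $k\ge1$, and let $\gamma$ be either of the sequences $\alpha$ and $\beta$. For $j<k$ put $a_j=\gamma_j\prod_{i=j+1}^{k-1}(1-\gamma_i)$. It suffices to bound $\sum_{j<k}a_je_j$ and $\sum_{j<k}a_jg_j$ on $\{k\le T\}$. By \eqref{eq:S} we have $\gamma_j\le(1+\gamma_{j+1})\gamma_{j+1}$, so $a_j$ is nondecreasing in $j$. Moreover
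\[
a_j\le2\gamma_k,\qquad \sum_{j<k}a_j\le1,\qquad \sum_{j<k}a_j\sqrt{\beta_j}\le2\sqrt{\beta_k},
\]
where the last bound follows from Lemma~\ref{l:comp}. By \eqref{eq:rem} and Minkowski's inequality, the terms $r_j$ and $g_j$ contribute at most $C\sqrt{\tau\beta_k}M_k$.

For $n<n'\le k$, summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{j=n}^{n'-1}a_j(h_j-h_{j+1})=a_nh_n+\sum_{j=n+1}^{n'-1}(a_j-a_{j-1})h_j-a_{n'-1}h_{n'} .
\end{equation}
The absolute values of the coefficients on the right sum to $2a_{n'-1}$. Taking $n=0$ and $n'=k$, the telescoping term contributes at most $8\tau\gamma_kM_k\le8\sqrt{\tau\beta_k}M_k$.

\emph{The martingale term.} A termwise bound would lose a factor $\sqrt\tau$, so we group the terms. Split $\{0,\dots,k-1\}$ into consecutive blocks $I$ of length $\ell=\lceil\tau\rceil$, the last possibly shorter. Put
\[
N_I=\sum_{j\in I}a_j\1_{\{j<T\}}m_{j+1},\qquad a_I=\max_{j\in I}a_j .
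\]
The $N_I$ are martingale differences. If $I$ starts at $n$, then \eqref{eq:slow} gives $s_j\le2s_n$ for $n\le j\le n+\ell$. Solve \eqref{eq:decomp} for $m_{j+1}$. Then use $\|e_j\|\le2s_j$, the bound \eqref{eq:rem}, and \eqref{eq:abel} on the interval $I\cap[0,T)$. This gives the pathwise bound
\[
\|N_I\|\le C\tau a_I\,s_n\1_{\{n<T\}} .
\]
For every block except the last two, $\ell a_I$ is at most the sum of the $a_j$ over the next block. Thus $\ell\sum_Ia_I\le1+4\ell\gamma_k\le2$, and so $\sum_Ia_I^2\le4\gamma_k/\tau$. By \eqref{eq:rio},
\[
\Big\|\sum_IN_I\Big\|_p^2\le Cp\tau^2M_k^2\sum_Ia_I^2\le Cp\tau\beta_kM_k^2 .
\]
On $\{k\le T\}$ this sum equals $\sum_{j<k}a_jm_{j+1}$, which completes the proof.
\end{proof}

\subsection{Proof of Main Results}\label{sec:proof}

We use two facts in each proof. First, \eqref{eq:growth} and Assumption~\ref{a1} give
\begin{equation}\label{eq:size}
s_j\le L\big(1+\|\theta_j-\theta_0\|^q+\|\nabla f(\theta_j)\|+\|\zeta_j\|\big).
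\end{equation}
Second, $s_k>R_k$ on $\{T=k\}$, so Markov's inequality gives
\begin{equation}\label{eq:exit}
\Pp(T=k)\le(M_k/R_k)^p=(\tau^3\beta_kM_k^2)^{p/2}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:sc} and~\ref{thm:pl}]
Strong convexity implies the P\L\ condition with $q=0$, so Theorem~\ref{thm:sc} follows from Theorem~\ref{thm:pl}(a). Under the P\L\ condition, Lemma~\ref{l:lyap} and $W_j\le1/2$ give
\[
V_{j+1}\le(1-\lambda\alpha_j/2)V_j+C\alpha_j\eta_j^2 .
\]
Fix $k$, and put $\nu=p\tau M_k^2$ and $b_j=e^{-\lambda A_j/8}+\nu\beta_j$. Then $b_j\le(1+\lambda\alpha_j/4)b_{j+1}$. Proposition~\ref{p:noise} gives $[\eta_j]^2\le C\nu\beta_j$ for $j\le k$.

Multiply the recursion by $\1_{\{j+1\le T\}}\le\1_{\{j\le T\}}$ and take norms in $L^{p/2}$. Lemma~\ref{l:comp} then gives $[\sqrt{V_j}]^2\le Cb_j$ for $j\le k$, and hence $[\nabla f(\tth_j)]\le C\sqrt{b_j}$. In the same way, Proposition~\ref{p:aux} and Lemma~\ref{l:comp}, with $\epsilon_j=\lambda\beta_j/4$, give $[z_j]\le C\sqrt{b_j}$.

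Smoothness implies $f(\theta_j)-f^\star\le2(f(\tth_j)-f^\star)+L\eta_j^2$. Together with \eqref{eq:close}, we obtain
\begin{equation}\label{eq:pre}
[\sqrt{\Ec_j}]+[\nabla f(\theta_j)]+[d_j]\le C\sqrt{b_j},\qquad j\le k .
\end{equation}

It remains to show that $M_k\le C$. If $q=0$, then \eqref{eq:size} and \eqref{eq:pre} give
\[
M_k\le C+C\sqrt{p\tau\beta_0}\,M_k .
\]
In case (b) we use $q=1$. By \eqref{eq:shadow} and \eqref{eq:pre},
\[
[\theta_j-\theta_0]\le[\eta_j]+\sum_{i<j}\alpha_i[d_i]\le C+C\sqrt\nu\,\Sigma,
\]
because $\sum_i\alpha_ie^{-\lambda A_i/16}\le C$. Hence $M_k\le C+C\sqrt{p\tau}\,\Sigma M_k$.

In both cases the coefficient of $M_k$ is at most $C\sqrt c\le1/2$. Since $M_k$ is finite, $M_k\le C$. Now \eqref{eq:pre} and \eqref{eq:exit} give \eqref{eq:main}. In case (b) we also have $[\theta_k-\theta_0]\le C$. The last claim follows from $\|\omega_k-\omega_0\|\le\|\zeta_k\|+L\|\theta_k-\theta_0\|+\|\zeta_0\|$.
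\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For large $C'$ the steps satisfy \eqref{eq:S}, and $\Sigma\le(1+3\bar\alpha)\sqrt{\bar\beta/K_0}$. So Theorem~\ref{thm:pl}(b) applies for $2\le p\le p_*:=2c'K_0/\tau$, with a suitable $c'$. Since $\tau\le K_0^{1/3}$, a large $C'$ ensures that $p_*\ge\max\{8,2\log K_0\}$ and
\[
(C\tau^3\beta_k)^{p_*/2}\le\pi_k:=e^{-p_*}(1+k/K_0)^{-4}.
\]
Consequently
\begin{equation}\label{eq:pi}
\sum_{k\ge1}\pi_k(1+k/K_0)^2\le K_0e^{-p_*}\le e^{-p_*/2}\le\tfrac12 .
\end{equation}
Also, $\beta_j\le e^{c\alpha_j}\beta_{j+1}$ gives $e^{-\lambda(A_k-A_n)/8}\le(\beta_k/\beta_n)^2$ for $n\le k$.

Part (i) follows from \eqref{eq:main} with $p=p_*$ and with $p=2$. For (ii), take $p=2\log(2/\delta)$. By Markov's inequality, $\Ec_k\1_{\{k\le T\}}$ exceeds $e$ times its $L^{p/2}$ bound with probability at most $\delta/2$. Finally, $\Pp(T<\infty)\le\delta/2$.

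For (iii), call $n$ a reset time if $n=0$ or if $w_n$ was reset, and let $\varrho_n$ be the probability of this event. Condition on $\Fc_n$ at a reset time $n$. Until the next reset, the iterates agree with a run of the unmodified algorithm started at time $n$ from $(w_0,X_n)$. The shifted steps satisfy \eqref{eq:S} and have a smaller $\Sigma$, so Theorem~\ref{thm:pl}(b) applies to this run.

Let $T$ be the exit time of this run, and let $T'$ be the first $k$ at which it has $\|w_k-w_0\|>R_k$. If $\|w-w_0\|\le R_k$, then $\kappa(w)\le L^2(1+R_k)\le2L^2R_k$. Hence $T'\le T$, and
\[
\Pp(T'=k\mid\Fc_n)\le(C/R_k)^{p_*}\le\pi_k .
\]
It follows that $\varrho_k\le\pi_k\sum_{n<k}\varrho_n$ for $k\ge1$. By \eqref{eq:pi}, $\sum_n\varrho_n\le2$, and so $\varrho_k\le2\pi_k$ for $k\ge1$. Splitting according to the last reset time and using \eqref{eq:main} with $p=2$, we get
\[
\E\,\Ec_k\le C\sum_{n\le k}\varrho_n\big((\beta_k/\beta_n)^2+\tau\beta_k\big)\le C\big((\beta_k/\beta_0)^2+\tau\beta_k\big).
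\]
The last step uses \eqref{eq:pi} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Put
\[
\nu=p\tau M_K^2,\qquad \Phi=1+\nu(\beta_0+B),\qquad Q=1+\sum_{i<K}\alpha_i\eta_i^2\1_{\{i\le T\}} .
\]
Proposition~\ref{p:noise} gives $\|Q\|_{p/2}\le1+C\nu B$, and $[\eta_j]^2\le C\nu\beta_0$ for $j\le K$. Sum Lemma~\ref{l:lyap} and use \eqref{eq:close}. For $j\le K$, on $\{j\le T\}$, this gives
\begin{equation}\label{eq:sum}
V_j+\sum_{i<j}\alpha_i\big(\|\nabla f(\theta_i)\|^2+\|\zeta_i\|^2+\|d_i\|^2\big)\le CQ .
\end{equation}
By the Cauchy--Schwarz inequality, $\|\tth_j-\theta_0\|^2\le CAQ$ on the same event. Therefore
\[
[\nabla f(\tth_j)]\le C\sqrt\Phi,\qquad [\theta_j-\theta_0]\le C\sqrt{A\Phi}.
\]
Proposition~\ref{p:aux} and Lemma~\ref{l:comp} give $[z_j]\le C\sqrt\Phi$. By \eqref{eq:size}, \eqref{eq:close} and Jensen's inequality,
\[
M_K^2\le C\big(\Phi+(A\Phi)^q\big)\le CA^q\big(1+p\tau(\beta_0+B)M_K^2\big).
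\]
The hypothesis lets us absorb the last term. So $M_K^2\le CA^q$ and $\|Q\|_{p/2}\le C$. The claims follow from \eqref{eq:sum} with $j=K$ and from \eqref{eq:exit}.

Now let $q=0$ and $\|\nabla f\|\le L$. Proposition~\ref{p:aux} and Lemma~\ref{l:comp} give $[z_j]\le C(1+\sqrt{\nu\beta_0})$ directly. Then \eqref{eq:size} gives $M_K\le C+C\sqrt{p\tau\beta_0}M_K$. So $M_K\le C$ and $\|Q\|_{p/2}\le1+Cp\tau B$, and we conclude as before.
\end{proof}

\section{Details on the Counterexample and the Lower Bounds}

In this section $u$ and $v$ denote the coordinates of $\theta$ when $d=2$.

\subsection{Divergence}

The chain below remembers the sign of $v$. For fixed $\theta$ it never records two opposite signs in a row. Along the algorithm, large steps can reverse the sign every time, and each reversal enlarges the next step.

\begin{proof}[Proof of Theorem~\ref{thm:div}]
A sample is
\[
x=(\sigma,j,\xi,\chi)\in\{-1,0,1\}\times\{0,1\}\times\{-1,1\}\times\{-1,0,1\}.
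\]
Under $P_{(u,v)}$, the next $\sigma'$ equals $\sign v$ with probability $\min\{|v|,1\}$ and equals $0$ otherwise. Then $j'=\1_{\{\sigma\sigma'=-1\}}$, and $\xi',\chi'$ are independent and uniform. Define
\[
H(\theta,\omega,x)=\big(u(1-12j-6\xi),\ v+um\big),\qquad m=j\sigma+(1-j)\chi,\qquad G=\omega .
\]
Assumption~\ref{a5} holds with $L_P=1$. For fixed $\theta$, two consecutive draws of $\sigma$ never have opposite signs. Thus $P_\theta^2(x,\cdot)=\mu_\theta$ for all $x$, and $j=0$ under $\mu_\theta$. Hence $\tau=2$, $\omega^\star=0$ and $\bar H=\theta$, and all assumptions hold.

Put $D_k=\alpha_ku_k$. The iteration is
\[
u_{k+1}=u_k\big(1+\alpha_k(12j_k+6\xi_k-1)\big),\qquad v_{k+1}=(1-\alpha_k)v_k-D_km_k .
\]
Call step $k$ \emph{expanding} if $\xi_k=1$ or $j_k=1$. If $u_k>0$, such a step has $u_{k+1}\ge(1+5\alpha_k)u_k$. For $0\le\alpha\le1$ we have $1+5\alpha\ge(1+\alpha)^2(1+\alpha/2)$. So for large $k$ an expanding step satisfies
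\begin{equation}\label{eq:expand}
\alpha_{k+1}^2u_{k+1}\ge(1+\alpha_k/2)\alpha_k^2u_k,\qquad D_{k+1}\ge D_k+\alpha_k^2u_k .
\end{equation}
The step-size condition gives $1/\alpha_{k+1}\le1/\alpha_k+1$ for large $k$, so $\sum_k\alpha_k=\infty$. We can therefore choose $n$ such that the step-size conditions hold for $k\ge n$ and
\[
\alpha_n^2u_0\prod_{i<n}(1+5\alpha_i)\ge1 .
\]
By \eqref{eq:expand}, if $k\ge n$ and all steps up to $k$ are expanding, then $D_{k+1}\ge D_k+1$.

Consider the event that $\xi_k=1$ for $k\le n+1$, that $\chi_k=0$ for $k<n$, and that $\chi_n=-1$ and $\chi_{n+1}=1$. It has probability $6^{-(n+2)}$. On it, $v_k=\sigma_k=0$ for $k\le n$, and $j_k=0$ for $k\le n+1$. Also $v_{n+1}=D_n\ge1$ and $m_{n+1}=1$.

We claim that on this event, for every $k\ge n+1$,
\[
\text{all steps up to $k$ are expanding},\qquad m_k=\sign v_k,\qquad 1\le|v_k|\le D_k-1 .
\]
This holds for $k=n+1$. Suppose that it holds for $k$. Then $v_{k+1}$ has the sign opposite to $v_k$, and
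\[
1\le|v_{k+1}|\le D_k\le D_{k+1}-1 .
\]
This forces $\sigma_k=\sign v_k$ and $\sigma_{k+1}=-\sigma_k$. Hence $j_{k+1}=1$ and $m_{k+1}=\sign v_{k+1}$, and step $k+1$ is expanding. The claim follows, and on this event $u_k\ge u_0\prod_{i<k}(1+5\alpha_i)\to\infty$.
\end{proof}

\subsection{Lower Bounds}

The \emph{sticky chain} on $\{-1,1\}$ is refreshed with an independent sign with probability $1/\tau$, and otherwise stays where it is. It satisfies Assumption~\ref{a4}, since $\sum_{t\ge0}(1-1/\tau)^t=\tau$. Except in part (a) below, $X_0$ and all fresh signs are fair.

\begin{lem}\label{l:anti}
Let $\gamma_k>0$ be nonincreasing with $\tau\gamma_0\le1$, and let $\sigma_k\ge0$ be deterministic. Put $Y_0=0$ and $Y_{k+1}=(1-\gamma_k)Y_k+\gamma_k\sigma_kX_k$. Suppose that $\sum_{j<k}\gamma_j\ge1$, and let $J$ be the shortest final segment of $\{0,\dots,k-1\}$ with $\sum_{j\in J}\gamma_j\ge1$. Then
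\[
\E|Y_k|\ge\tfrac14\sqrt{\tau\gamma_k}\,\min_{j\in J}\sigma_j .
\]
\end{lem}
\begin{proof}
Write $\sigma=\min_{j\in J}\sigma_j$. Given the refresh times, $Y_k$ is a sum of independent fair signs with nonnegative weights, one for each run between refreshes. The $N$ runs that meet $J$ have total weight at least $\sigma(1-e^{-1})$. The Khintchine inequality, with constant $3^{-1/2}$, and the Cauchy--Schwarz inequality give
\[
\E|Y_k|\ge3^{-1/2}(1-e^{-1})\,\sigma\,\E N^{-1/2}.
\]
Since $|J|-1\le1/\gamma_k$, we have $\E N\le1+1/(\tau\gamma_k)\le2/(\tau\gamma_k)$. Jensen's inequality and $(1-e^{-1})/\sqrt6>1/4$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
(a) Take $H=\theta-x$, $G=\omega$, $w_0=0$ and $X_0=1$. Let the fresh signs have mean $\theta^\star\in\{\delta,-\delta\}$, where $\delta^2=\tau/(6k)$. Then $f(\theta)=(\theta-\theta^\star)^2/2$. Even if the refresh times are revealed, the Kullback--Leibler divergence between the two laws of the data is at most
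\[
\frac k\tau\,\delta\log\frac{1+\delta}{1-\delta}\le\frac{3k\delta^2}\tau=\frac12 .
\]
By Pinsker's inequality their total variation distance is at most $1/2$. So under one of the two laws, $|\hat\theta-\theta^\star|\ge\delta$ with probability at least $1/4$. The risk under that law is at least $\delta^2/4$.

(b) Take $H=\theta-|\omega|$, $G=\omega-x$, $\theta_0=1$ and $\omega_0=0$. Then $\omega^\star=0$, $f(\theta)=\theta^2/2$ and
\[
\theta_{k+1}=(1-\alpha_k)\theta_k+\alpha_k|\omega_k| .
\]
Let $k_1$ be the first $k$ with $\sum_{j<k}\beta_j\ge1$. For $k\le k_1$ we have $\theta_k\ge1-\sum_{j<k}\alpha_j\ge1/2$. For $k\ge k_1$, Lemma~\ref{l:anti} gives $\E|\omega_k|\ge\sqrt{\tau\beta_k}/4$. Since $\beta_k$ is nonincreasing, induction gives $\E\theta_k\ge\sqrt{\tau\beta_k}/4$ for all $k$.

(c) Put $\epsilon^2=(\tau/K)^{1/(2+q)}\le1$. Let $\phi'(u)$ be the projection of $u-6/\epsilon$ onto $[-\epsilon,\epsilon]$. Take $w_0=0$ and
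\[
f(u,v)=\phi(u)+v^2/2,\qquad H=\big(\phi'(u),\ v-\max\{1,|u|\}^q\,x\big),\qquad G=\omega .
\]
Then $f(\theta_0)-f^\star\le6$, and \eqref{eq:growth} holds. The sequence $u_k$ is deterministic and nondecreasing, and $u_k\ge\min\{\epsilon A_k,5/\epsilon\}$. Fix $k\le K$.

If $A_k\le5/\epsilon^2$, then $u_k=\epsilon A_k$ and $|\phi'(u_k)|=\epsilon$. This gives the claim, since $D\ge1$.

Otherwise $\alpha_k\ge\alpha_K\ge5/(DK\epsilon^2)$. Apply Lemma~\ref{l:anti} to $v_k$ with $\gamma=\alpha$. For $j\in J$ we have $A_j\ge A_k-2\ge3/\epsilon^2$, so $u_j\ge1/\epsilon$. Therefore
\[
\E\|\nabla f(\theta_k)\|^2\ge\E v_k^2\ge\frac{\tau\alpha_k}{16\,\epsilon^{2q}}\ge\frac{5\tau}{16DK\epsilon^{2+2q}}=\frac{5\epsilon^2}{16D}\ge\frac{\epsilon^2}{4D}.\qedhere
\]
\end{proof}

\end{document}
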